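\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}

\title{\Large\bf A Short Proof of Dictatorship under Local Strategy-proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panda, Pramanik and Saxena showed that unanimity and local strategy-proofness force dictatorship on a minimally rich domain exactly when the domain is \textit{connected with distinct neighbours} and \textit{L-tops-only}. We give a short, self-contained proof. It rests on one lemma: however the voters are split into two groups, one group is decisive. The same argument proves their dictatorship theorem for strategy-proof rules, for any number of voters. We also show that the L-tops-only hypothesis cannot be removed, which disproves their conjecture.
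\end{abstract}

\section{Introduction}

A voting rule is strategy-proof if no voter ever gains by lying about her preference. With unrestricted preferences over three or more alternatives, a unanimous rule can meet this requirement only by being dictatorial \citep{G73,S75}. Local strategy-proofness asks for less: it rules out only those lies that exchange two consecutively ranked alternatives \citep{C12,S13}. On which domains does this weaker requirement still produce a dictator?

\citet{PPS}, henceforth PPS, answer this question for minimally rich domains. The domain must be \textit{connected with distinct neighbours}, and it must be \textit{L-tops-only}, meaning that its unanimous and locally strategy-proof social choice functions (scfs) depend only on the voters' top alternatives. Nearly all the work lies in sufficiency, and our purpose is to simplify that proof. Theorems \ref{thm:1}--\ref{thm:3} below are theirs and carry their numbers. Our contributions are the following.

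\begin{enumerate}
\item A Short Proof of Sufficiency: We prove their main theorem (Theorem \ref{thm:2}) at full strength. The proof needs neither their case analysis of cycles in a graph nor their argument for recovering a dictator after cloning voters.

\item One Proof for Two Theorems: PPS prove separately that domains connected with distinct neighbours are dictatorial under strategy-proofness (Theorem \ref{thm:3}). Both theorems are special cases of Proposition \ref{P1}, whose proof uses no outside result.

\item The Hypothesis Is Needed: PPS conjecture that the L-tops-only hypothesis is redundant. We give a counterexample with five alternatives (Theorem \ref{thm:4}).
\end{enumerate}

The idea is as follows. Split the voters into two groups. For alternatives $a$ and $b$ that can be swapped at the top of a preference, draw an arrow from $a$ to $b$ if the first group obtains $a$ when the second asks for $b$. The set of alternatives that the first group \emph{cannot} obtain against given reports of the second is closed under following arrows. A minimality argument shows that, as soon as there is one arrow, no nonempty proper set is closed. So the first group can obtain everything.

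The closest work is PPS, and we know of no other proof of Theorem \ref{thm:2} in full generality. Earlier, \citet{HK23} characterized dictatorship within the narrower class of sparsely connected domains without restoration. Our two local computations come from PPS, and our induction follows the pattern of \citet{SR14}. Section \ref{sec5} gives the details of these debts.

Section \ref{sec2} fixes notation, and Section \ref{sec3} states the characterization. Section \ref{sec4} considers domains that need not be L-tops-only. Section \ref{sec5} compares proofs, and Section \ref{sec6} concludes. All proofs are in the Appendix.

\section{The Framework}\label{sec2}

There is a finite set $A$ of at least three alternatives and a set $N=\{1,\ldots,n\}$ of voters, where $n\geq 2$ unless stated otherwise. A \emph{domain} $\D$ is a set of strict linear orders on $A$, called preferences. We write $a\,P_i\,b$ if $P_i$ ranks $a$ above $b$, and $r_1(P_i)$ for the top alternative of $P_i$. The domain is \emph{minimally rich} if each alternative is the top of one of its members. Preferences $P_i$ and $P_i'$ are \emph{adjacent}, written $P_i\sim P_i'$, if one arises from the other by exchanging two consecutively ranked alternatives.

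\begin{defn}
An scf is a map $f:\D^n\to A$. It is
\begin{enumerate}
\item \emph{unanimous} if $f(P)=a$ whenever every voter has top $a$;
\item \emph{strategy-proof} if there are no $i\in N$, $P\in\D^n$ and $P_i'\in\D$ with $f(P_i',P_{-i})\,P_i\,f(P)$;
\item \emph{locally strategy-proof} if there are no such $i$, $P$ and $P_i'$ with $P_i'\sim P_i$;
\item \emph{tops-only} if $f(P)$ is determined by $r_1(P_1),\ldots,r_1(P_n)$;
\item \emph{dictatorial} if some voter $i$, the dictator, has $f(P)=r_1(P_i)$ for all $P$.
\end{enumerate}
\end{defn}

\begin{defn}
A nonempty set $S\subseteq N$ is \emph{decisive} if, for every $a\in A$, we have $f(P)=a$ whenever all members of $S$ have top $a$.
\end{defn}

Thus $i$ is a dictator exactly when $\{i\}$ is decisive.

\section{Results}\label{sec3}

\subsection{A Necessary Condition}

Adjacency makes $\D$ a graph, and $\D$ is \emph{connected} if this graph is. The \emph{top-connected closure} of $P_i\in\D$ consists of $P_i$ and the preferences reachable from it by a path in $\D$ along which the top never changes. A \emph{neighbour} of $C\subseteq\D$ is a preference in $\D\setminus C$ adjacent to a member of $C$.

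\begin{defn}
A domain is \emph{connected with distinct neighbours} if it is connected and each top-connected closure has two neighbours whose tops differ.
\end{defn}

\begin{theorem}[PPS]\label{thm:1}
A minimally rich domain on which all unanimous and locally strategy-proof scfs are dictatorial is connected with distinct neighbours.
\end{theorem}

This is the easy direction. For completeness, the Appendix gives the two constructions of PPS in a single formula.

\subsection{A Sufficient Condition}

\begin{defn}
A domain $\D$ is \emph{L-tops-only} if all unanimous and locally strategy-proof scfs $f:\D^n\to A$ are tops-only.
\end{defn}

\begin{theorem}[PPS]\label{thm:2}
Suppose $\D$ is minimally rich, L-tops-only and connected with distinct neighbours. Then every unanimous and locally strategy-proof scf $f:\D^n\to A$ is dictatorial.
\end{theorem}

We derive this from a more general statement. Let $G(\D)$ be the graph on $A$ in which distinct $a$ and $b$ form an edge if they are the tops of two adjacent preferences in $\D$. For the domains of Theorem \ref{thm:2}, this graph is connected and every vertex has degree at least two. Tops-onlyness enters only through the following consequence, a weak form of the monotonicity condition of \citet{MS77}.

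\begin{defn}
An scf $f$ is \emph{top-monotone} if $f(P_i',P_{-i})=f(P)$ whenever $r_1(P_i')=f(P)$.
\end{defn}

Applied one voter at a time, this says that the outcome survives when any set of voters switch to preferences that rank it first.

\begin{prop}\label{P1}
Suppose $G(\D)$ is connected and has minimum degree at least two. Then, for every $n\geq1$, every unanimous, locally strategy-proof and top-monotone scf $f:\D^n\to A$ is dictatorial.
\end{prop}

The proof shows that of two complementary groups of voters, one is decisive (Lemma \ref{L2}). So if voter $n$ is not a dictator, fixing her report leaves a unanimous scf, which by induction has a dictator $j$. The voters other than $j$ are then not decisive, and therefore $j$ is.

Since dictatorships are tops-only, Theorems \ref{thm:1} and \ref{thm:2} yield the characterization of PPS.

\begin{remark}\label{R1}
On a minimally rich domain, unanimity and local strategy-proofness imply dictatorship if and only if the domain is both L-tops-only and connected with distinct neighbours.
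\end{remark}

\section{Beyond L-tops-only Domains}\label{sec4}

Strategy-proof scfs are top-monotone on every domain. Proposition \ref{P1} therefore gives the second sufficiency theorem of PPS with no further work.

\begin{theorem}[PPS]\label{thm:3}
Suppose $\D$ is minimally rich and connected with distinct neighbours. Then every unanimous and strategy-proof scf $f:\D^n\to A$ is dictatorial.
\end{theorem}

The conjecture of PPS amounts to saying that local strategy-proofness suffices here. It fails on the following domain.

\begin{example}\label{ex1}
Let $A=\Z_5$. For $x\in A$ and a word $t=t_1t_2t_3t_4$ that is a permutation of $1234$, let $[x;t]$ be the preference that ranks $x,\,x+t_1,\,x+t_2,\,x+t_3,\,x+t_4$ in that order. Put
\[
U=\{4123,\,1423,\,1432\},\qquad
V=\{4321,\,3421,\,3241,\,2341,\,2314,\,2134,\,1234\}.
\]
For $k\in\Z_{10}$, let $C_k$ consist of the preferences $[k\bmod 5;\,t]$, where $t$ ranges over $U$ if $k$ is even and over $V$ if $k$ is odd. These ten sets are disjoint, and their union $\D^\circ$ has $50$ preferences. \hfill$\blacksquare$
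\end{example}

\begin{theorem}\label{thm:4}
The domain $\D^\circ$ is minimally rich and connected with distinct neighbours. For every $n\geq2$, it admits a unanimous and locally strategy-proof scf that is neither tops-only nor dictatorial.
\end{theorem}

The sets $C_k$ turn out to be the top-connected closures. They form a ring in which opposite positions have the same top. The scf selects the top of whichever of voters 1 and 2 trails the other by at most half a turn. Control passes from one to the other only where their tops agree, so no small lie is profitable.

\section{Discussion}\label{sec5}

\subsection{The Original Proof}

We keep the graph $G(\D)$ used by PPS and the first two parts of their Lemma 1. Steps 1 and 2 of our Lemma \ref{L2} are versions for groups of the computations in their Fact 1 and Claim 2, and its opening observation is from their Claim 1. All of these are proved again below.

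The simplification lies in what is done with them. PPS prove Theorem \ref{thm:2} through six lemmas and eight claims. They locate cycles in $G(\D)$ and carry a voter's power along a path, around a cycle and back, with cases according to where the cycle lies. They then clone two voters, and need further path arguments and cases to recover a dictator of the original scf. For Theorem \ref{thm:3} they rework the two-voter argument and invoke the reduction to two voters of \citet{ACS03}.

Here, one minimal closed set replaces the analysis of cycles and gives decisiveness over all alternatives at once. Because Lemma \ref{L2} concerns groups, the induction takes a few lines and involves no paths. Because it assumes only top-monotonicity, nothing has to be proved twice.

\subsection{Other Dictatorship Results}

The graph $G(\D)$ appears earlier in \citet{CSS13} and \citet{CZ23}. The latter use the fact that unanimous and strategy-proof two-voter scfs are dictatorial on its cycles, and characterize dictatorial domains within a class whose members contain two completely reversed preferences. \citet{RS19} give a related characterization under other richness conditions. These papers assume full strategy-proofness. \citet{F26} gives short proofs of dictatorship results on \emph{isometric} domains, where any two preferences are joined by a path that reverses no pair twice. Theorem \ref{thm:2} also covers domains that are not isometric, such as Example 6 of PPS.

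Two standard devices are borrowed from proofs of the Gibbard--Satterthwaite theorem. The set $O$ in Lemma \ref{L2} is an option set, as in \citet{BP90}. Setting one voter against the rest and then fixing her report is the induction scheme of \citet{SR14}; see also \citet{BK25} for an induction that starts from one voter.

\section{Conclusion}\label{sec6}

Both sufficiency theorems of PPS follow from one lemma on complementary groups of voters. By Theorem \ref{thm:4}, the L-tops-only condition cannot be deleted from Remark \ref{R1}. That condition refers to scfs, and we leave open the problem of replacing it by one stated directly in terms of preferences.

\appendix
\section*{Appendix}

\subsection*{1. The Proof of Theorem \ref{thm:1}}

\begin{proof}
Suppose $\D$ is minimally rich but not connected with distinct neighbours. If $\D$ is disconnected, let $C$ be a component and let $B=A$. Otherwise some top-connected closure $C$, with top $a$, has only neighbours with a single top $b\neq a$; let $B=\{a,b\}$. In both cases $C\neq\D$. Define
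\[
f(P)=\begin{cases}
\text{the $P_2$-best element of $B$} & \text{if } P_1\in C,\\
r_1(P_1) & \text{if } P_1\notin C.
\end{cases}
\]
This scf is unanimous, since $B$ contains the top of every member of $C$. The only possible local manipulation is by voter 1, from a preference in $C$ to a neighbour of $C$. In the first case there is no neighbour. In the second she obtains $b$, her worse element of $B$. So $f$ is locally strategy-proof.

Voter 1 is not a dictator, because voter 2 can obtain any element of $B$ when $P_1\in C$. No other voter is a dictator, because voter 1 obtains her top when $P_1\notin C$.
\end{proof}

\subsection*{2. The Proof of Theorem \ref{thm:2} and Theorem \ref{thm:3}}

For each edge $\{a,b\}$ of $G(\D)$, fix adjacent preferences $P^{ab},P^{ba}\in\D$ with tops $a$ and $b$, respectively. They differ only in the order of $a$ and $b$.

\subsubsection*{2.1 Preliminary Lemma}

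\begin{lemma}\label{L1}
Let $f:\D^n\to A$ be locally strategy-proof.
\begin{enumerate}
\item[(a)] If $\D$ is minimally rich and connected with distinct neighbours, then $G(\D)$ is connected and has minimum degree at least two.
\item[(b)] \emph{(Swap rule.)} When some voters switch between $P^{ab}$ and $P^{ba}$, an outcome in $\{a,b\}$ stays in $\{a,b\}$, and any other outcome is unchanged.
\item[(c)] If $f$ is strategy-proof, or if $f$ is tops-only and $G(\D)$ is connected, then $f$ is top-monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every alternative is a top, and consecutive tops along a path in $\D$ are equal or form an edge. So $G(\D)$ is connected. A neighbour of a top-connected closure with top $a$ cannot have top $a$, or it would belong to the closure. Two neighbours with different tops therefore give two edges at $a$.

(b) It suffices to consider one voter. If her switch changes the outcome, local strategy-proofness in both directions requires her two preferences to rank the two outcomes oppositely. So these outcomes are $a$ and $b$.

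(c) Let $f(P)=a=r_1(P_i')$. If $f$ is strategy-proof, then $f(P_i',P_{-i})=a$, since otherwise a voter with preference $P_i'$ gains by reporting $P_i$. If $f$ is tops-only, move the top of voter $i$ along a path in $G(\D)$ from $r_1(P_i)$ to $a$. By tops-onlyness, a step from $b\neq a$ to $c$ may be taken to be a switch from $P^{bc}$ to $P^{cb}$. By (b), it can move the outcome away from $a$ only if $c=a$. But then a voter with preference $P^{cb}$ would gain by reporting $P^{bc}$. So the outcome remains $a$.
\end{proof}

\subsubsection*{2.2 Main Lemma}

\begin{lemma}\label{L2}
Under the hypotheses of Proposition \ref{P1}, if $N$ is partitioned into nonempty sets $S$ and $T$, then $S$ or $T$ is decisive.
\end{lemma}

\begin{proof}
Write $f(ab,Q)$ for the outcome when all of $S$ report $P^{ab}$ and $T$ reports $Q\in\D^T$. Write $f(ab,cd)$ when, in addition, all of $T$ report $P^{cd}$. For an edge $\{a,b\}$, draw an arrow
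\[
a\to b\quad\text{if}\quad f(ab,ba)=a.
\]
By unanimity and the swap rule, $f(ab,ba)\in\{a,b\}$, so one of the two groups obtains its top. Exchanging the names of $S$ and $T$ if necessary, we may assume that there is at least one arrow. We show that $S$ is decisive.

\medskip\noindent
\emph{Step 1: If $a\to b$ and $f(ba,Q)=b$, then $f(ab,Q)=a$.}

By the swap rule, $f(ab,Q)\in\{a,b\}$. If it were $b$, top-monotonicity would give $f(ab,ba)=b$, contrary to $a\to b$.

\medskip\noindent
\emph{Step 2: If $a\to b$ and $\{b,c\}$ is an edge with $c\neq a$, then $b\to c$.}

Unanimity gives $f(ba,bc)=b$. Hence $f(ab,bc)=a$ by Step 1, and $f(ab,cb)=a$ by the swap rule. Applying the swap rule to the first and the last of these three profiles gives
\[
f(ba,cb)\in\{b,c\}\cap\{a,b\}=\{b\}.
\]
By top-monotonicity, $f(bc,cb)=b$.

\medskip\noindent
\emph{Step 3: Call a set of alternatives closed if no arrow leaves it. The only nonempty closed set is $A$.}

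The set $H$ of heads of arrows is nonempty and closed. Let $B$ be a minimal nonempty closed subset of $H$, and let $B'=\{b: a\to b\text{ for some }a\in B\}$. Then $B'\subseteq B$, and so $B'$ is closed. It is nonempty because, by Step 2 and the degree condition, an arrow starts at every element of $H$. Hence $B'=B$.

Thus each $b\in B$ receives an arrow from some $a\in B$. By Step 2, every other vertex joined to $b$ receives an arrow from $b$, and so also lies in $B$. Since $G(\D)$ is connected, $B=A$. The minimality of $B$ gives the claim.

\medskip\noindent
\emph{Step 4: $S$ is decisive.}

Fix $Q\in\D^T$ and let $O=\{f(P_S,Q):P_S\in\D^S\}$. If $a\to b$ and $b\in O$, then $f(ba,Q)=b$ by top-monotonicity, so $a\in O$ by Step 1. Thus $A\setminus O$ is closed. As $O$ is nonempty, Step 3 gives $O=A$. By top-monotonicity, for every $a\in A$ we have $f(P_S,Q)=a$ whenever all of $S$ have top $a$.
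\end{proof}

\subsubsection*{2.3 The Dictator}

\begin{proof}[Proof of Proposition \ref{P1}]
We use induction on $n$. The case $n=1$ is unanimity. Let $n\geq2$. If voter $n$ is a dictator, we are done. Otherwise $N\setminus\{n\}$ is decisive by Lemma \ref{L2}. Fix any $P^*\in\D$. The $(n-1)$-voter scf $f(\,\cdot\,,P^*)$ is then unanimous, and it inherits local strategy-proofness and top-monotonicity. So it has a dictator $j$.

In particular, when everyone but $j$ reports $P^*$ and $j$ reports a different top, $f$ selects the top of $j$. Hence $N\setminus\{j\}$ is not decisive. By Lemma \ref{L2}, $\{j\}$ is decisive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:3}]
In both theorems $f$ is unanimous and locally strategy-proof. It is tops-only in the first and strategy-proof in the second. By Lemma \ref{L1}(a) and (c), Proposition \ref{P1} applies.
\end{proof}

\subsection*{3. The Proof of Theorem \ref{thm:4}}

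\begin{proof}
Minimal richness is clear. We first determine how the sets $C_k$ are joined.

Consider swaps that keep the top. In each of $U$ and $V$, successive words as listed differ by one exchange of consecutive letters, so each $C_k$ is connected. Every word of $U$ has $2$ and $3$ in its last two places, so after one such exchange it still ends in $2$ or $3$. Every word of $V$ ends in $1$ or $4$. Hence no member of $C_k$ is adjacent to a member of $C_{k+5}$, and the sets $C_k$ are the top-connected closures.

Swapping the first two alternatives of $[x;t]$ gives $[x+t_1;t^*]$, where
\[
t^*=(-t_1,\;t_2-t_1,\;t_3-t_1,\;t_4-t_1)\pmod 5.
\]
The values of $t^*$ are as follows, with those in $U\cup V$ in bold.
\[
\begin{array}{c|ccc|ccccccc}
t & 4123&1423&1432 & 4321&3421&3241&2341&2314&2134&1234\\ \hline
t^* & \mathbf{1234}&4312&\mathbf{4321} & \mathbf{1432}&2143&2413&3124&3142&3412&\mathbf{4123}
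\end{array}
\]
So a swap at the top that stays in $\D^\circ$ passes between $U$ and $V$ and changes the top by $\pm1$. Both signs occur from $U$ and from $V$. Therefore $C_k$ has neighbours in both $C_{k-1}$ and $C_{k+1}$, and nowhere else. These two sets have different tops, so $\D^\circ$ is connected with distinct neighbours.

For a profile with $P_1\in C_k$ and $P_2\in C_l$, let $d(P)=l-k\in\Z_{10}$. Define
\[
f(P)=\begin{cases}
r_1(P_1)&\text{if } d(P)\in X=\{0,1,2,3,4,5\},\\
r_1(P_2)&\text{if } d(P)\in Y=\{5,6,7,8,9,0\}.
\end{cases}
\]
The two tops coincide when $d(P)\in X\cap Y=\{0,5\}$, so $f$ is well defined. It is unanimous because it always selects some voter's top.

An adjacent misreport changes $d$ by at most one, so the old and new values lie both in $X$ or both in $Y$. On these two profiles $f$ agrees with a single dictatorship, and the misreport is not profitable. Hence $f$ is locally strategy-proof.

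Finally, let $P_1\in C_0$. The outcome is $0$ if $P_2\in C_1$ and $1$ if $P_2\in C_6$, although voter 2 has top $1$ in both cases. So $f$ is not tops-only, and in particular it is not dictatorial.
\end{proof}

\end{document}
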